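# A short proof that weakly countably determined spaces separate the projective classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** To every nonempty set $M\subseteq 2^\omega$ we associate an explicit compact space $K_M$ such that $C(K_M)$ is weakly $\Sigma^1_n$-determined if and only if $M$ is $\Sigma^1_n$. This gives a short, self-contained proof of Avilés's theorem that, for each $n\ge1$, some Banach space is weakly $\Sigma^1_{n+1}$-determined but not weakly $\Sigma^1_n$-determined. The main step is one application of the Baire category theorem.

## 1. Introduction

Banach spaces are real. We say that a Banach space $X$ is *determined by* a set $A\subseteq\omega^\omega$ if there are weak\* compact sets $W_s\subseteq X^{**}$, indexed by the nonempty finite sequences $s$ of natural numbers, such that
$$X=\bigcup_{a\in A}\ \bigcap_{m\ge1}W_{a|m}.$$
Given a class $\mathcal C$ of separable metrizable spaces, $X$ is *weakly $\mathcal C$-determined* if it is determined by some $A\in\mathcal C$ [3, Definition 3]. Arbitrary sets $A$ give the weakly countably determined (WCD) spaces of Vašák [9]. Analytic sets give the weakly $\mathcal K$-analytic spaces of Talagrand [7].

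### Previous results

Talagrand [8] constructed a space that is determined by a coanalytic set but by no analytic set. Čížek and Fabian [4] and Avilés [3, Section 3] simplified and generalized this example, still at the coanalytic level. Avilés then proved the following.

**Theorem A** (Avilés [3, Theorem 4]). *For every $n\ge1$ there is a Banach space that is weakly $\Sigma^1_{n+1}$-determined but not weakly $\Sigma^1_n$-determined.*

His proof is the only one I know. It starts from the existence theorem for Reznichenko families of trees, due to Argyros, Arvanitakis and Mercourakis [1]. The upper bound codes the nodes of such a family by trees on $\omega$ with no branch in a given universal set. The lower bound analyses "successively dense" sets of nodes. Both bounds are transferred to Banach spaces by a criterion adapted from [5].

### What is new

We give a different construction, which uses none of these tools and realizes a prescribed complexity exactly.

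**Theorem B.** *For every nonempty $M\subseteq2^\omega$ there is a compact space $K_M$, of weight at most $\mathfrak c$, with the following properties.*

1. *If $C(K_M)$ is determined by $A\subseteq\omega^\omega$, then $M$ is the projection of a closed subset of $2^\omega\times A$.*
2. *$C(K_M)$ is determined by a continuous image of $\omega^\omega\times M^\omega$.*

*Proof of Theorem A from Theorem B.* We use two classical facts [6, Section 37.A]. First, $\Sigma^1_n$ contains the Polish spaces and is stable under closed subspaces, countable products and continuous images. So Theorem B gives, for every $n\geq 1$,
$$C(K_M)\text{ is weakly }\Sigma^1_n\text{-determined}\iff M\in\Sigma^1_n .$$
Second, some $M\subseteq2^\omega$ is $\Sigma^1_{n+1}$ but not $\Sigma^1_n$. For this $M$, the space $C(K_M)$ is as required. ∎

The new ingredients are the definition of $K_M$ and the category argument in Lemma 2. The functional analysis is standard, but we prove it in full, so that only textbook results are assumed.

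Some ideas come from earlier work. The space $K_M$ is an adequate family in the sense of Talagrand [7], who credits the notion to Pol. Conditions on the first difference of two sequences appear in [7] and, for uncountable alphabets, in [2]. Taking closures in a metric compactification to get a lower bound is the method of [3, Theorem 14], which follows [4]. Condition (ii) below plays the role of the Reznichenko axiom that segments of different trees share at most one point.

## 2. The compact space

For distinct infinite sequences $u,v$, let $\Delta(u,v)$ be the first coordinate at which they differ.

Let $P$ be the set of all sequences $p=(p(0),p(1),\dots)$ of elements of $2^\omega$, with the complete metric $2^{-\Delta(p,q)}$. Thus in $P$ the points of $2^\omega$ serve as the letters of a **discrete** alphabet.

Fix a nonempty $M\subseteq2^\omega$, with its usual topology, and put $\Gamma=M\times P$. For $y\in2^\omega\setminus M$, call two points $(x,p),(x',p')\in\Gamma$ *$y$-linked* if

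- (i) $\Delta(x,y)\ne\Delta(x',y)$, and
- (ii) $p\ne p'$ and $y\in\{p(k),p'(k)\}$, where $k=\Delta(p,p')$.

Call $S\subseteq\Gamma$ *admissible* if $|S|\le1$, or if there is $y\in2^\omega\setminus M$ such that every two distinct points of $S$ are $y$-linked. Identifying sets with their characteristic functions, define
$$K=K_M=\{S\subseteq\Gamma: S\text{ is admissible}\}\subseteq\{0,1\}^\Gamma .$$
Subsets of admissible sets are admissible. Since $|\Gamma|=\mathfrak c$, the weight of $K$ is at most $\mathfrak c$. Let $e_\gamma\in C(K)$ be the coordinate function: $e_\gamma(S)=1$ if $\gamma\in S$, and $e_\gamma(S)=0$ otherwise.

**Lemma 1.** *The space $K$ is compact. If $S\in K$ and $E\subseteq M$ is compact, then $S\cap(E\times P)$ is finite.*

*Proof.* Let $S\subseteq\Gamma$ be inadmissible, and pick two distinct points of $S$. By (ii), they are $y$-linked for at most two values of $y$. For each such $y$, pick two distinct points of $S$ that are not $y$-linked. We have picked at most six points of $S$, and no admissible set contains all of them. Hence the complement of $K$ in $\{0,1\}^\Gamma$ is open.

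Now let $S\in K$ be infinite, with witness $y\notin M$. Since $E$ is compact and $y\notin E$, the map $(x,p)\mapsto\Delta(x,y)$ is bounded on $E\times P$. By (i), it is injective on $S$. So $S\cap(E\times P)$ is finite. ∎

## 3. The lower bound

An *admissible sequence* is a sequence $(\gamma_n)_{n\in\omega}$ of distinct points of $\Gamma$ whose range is admissible.

**Lemma 2.** *Let $A\subseteq\omega^\omega$, and let $f:\Gamma\to A$ be any function that maps no admissible sequence to a sequence converging in $A$. Then $M$ is the projection of a closed subset of $2^\omega\times A$.*

*Proof.* For $u\in2^{<\omega}$ and $s\in\omega^{<\omega}$, put
$$P_{u,s}=\{q\in P:\ \text{there is }x\in M\text{ such that }x\text{ extends }u\text{ and }f(x,q)\text{ extends }s\}.$$
Each of the countably many closed sets $\overline{P_{u,s}}$ has nowhere dense boundary. For each $k$, the sequences that are constant from coordinate $k$ on also form a nowhere dense subset of $P$. By the Baire category theorem, some $p\in P$ avoids all these nowhere dense sets. Thus $p$ is not eventually constant, and for all $u,s$,
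$$p\in P_{u,s}\ \Longrightarrow\ p\in\operatorname{int}\overline{P_{u,s}}. \tag{1}$$

Let $G$ be the closure in $2^\omega\times A$ of
$$\{(x,f(x,p)):x\in M\}.$$
The projection of $G$ to $2^\omega$ contains $M$. To prove equality, suppose that $(y,a)\in G$ and $y\notin M$.

For every $m$ we have $p\in P_{y|m,\,a|m}$, by the definition of $G$. By (1), this set is dense in a neighbourhood of $p$. So for all sufficiently large $k$ it contains a sequence beginning with $p(0),\dots,p(k-1),y$. Also, $p(k)\ne y$ for infinitely many $k$.

Starting with $m_0=0$, we can therefore choose recursively integers $k_0<k_1<\cdots$ and points $\gamma_n=(x_n,q_n)\in\Gamma$ such that
$$q_n|k_n=p|k_n,\qquad q_n(k_n)=y\ne p(k_n), \tag{2}$$
$$x_n|m_n=y|m_n,\qquad f(\gamma_n)|m_n=a|m_n, \tag{3}$$
where $m_{n+1}=\Delta(x_n,y)+1$. This number is defined because $x_n\in M$ and $y\notin M$.

By (3), $m_n\le\Delta(x_n,y)<m_{n+1}$, so the numbers $\Delta(x_n,y)$ are distinct. By (2), if $i<j$ then $q_i$ and $q_j$ first differ at $k_i$, and $q_i(k_i)=y$. Hence the points $\gamma_n$ are pairwise $y$-linked and form an admissible sequence. But $m_n\to\infty$, so (3) gives $f(\gamma_n)\to a\in A$. This contradicts the hypothesis. ∎

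*Proof of Theorem B(1).* Suppose that $C(K)=\bigcup_{a\in A}\bigcap_{m\ge1}W_{a|m}$. For each $\gamma\in\Gamma$ choose $f(\gamma)\in A$ with $e_\gamma\in\bigcap_{m\ge1}W_{f(\gamma)|m}$. It suffices to check that $f$ satisfies the hypothesis of Lemma 2.

Suppose that $(\gamma_n)$ is an admissible sequence and $f(\gamma_n)\to a\in A$. Let $g\in C(K)^{**}$ be a weak\* cluster point of the bounded sequence $(e_{\gamma_n})$. Each $W_{a|m}$ contains all but finitely many terms of this sequence, so
$$g\in\bigcap_{m\ge1}W_{a|m}\subseteq C(K).$$
Put $S=\{\gamma_n:n\in\omega\}$ and $S_j=\{\gamma_n:n<j\}$. These sets belong to $K$, and $S_j\to S$. Since $e_{\gamma_n}(S)=1$ for all $n$, we have $g(S)=1$. Since $e_{\gamma_n}(S_j)=0$ for $n\ge j$, we have $g(S_j)=0$ for all $j$. This contradicts the continuity of $g$. ∎

## 4. The upper bound

The next lemma is the standard passage from a linearly dense set to the whole space (cf. [7, 9]), keeping track of the parameter set.

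**Lemma 3.** *Let $(v_i)_{i\in I}$ be a nonempty bounded family with dense linear span in a Banach space $X$. Let $D\subseteq\omega^\omega$ and $\pi:I\to D$. Suppose that $v_{i_n}\to0$ weakly whenever the indices $i_n$ are distinct and $\pi(i_n)$ converges in $D$. Then $X$ is determined by a continuous image of $T=\omega^\omega\times D^\omega$.*

*Proof.* For $d\in D$, let $L_n(d)$ be the weak\* closure in $X^{**}$ of
$$\{0\}\cup\{v_i:\pi(i)|n=d|n\},$$
and let $L(d)=\bigcap_nL_n(d)$.

We claim that $L(d)\subseteq X$. Otherwise take $z\in L(d)\setminus X$ and $\varphi\in X^*$ with $z(\varphi)>1$. For each $n$, the point $z$ is in the weak\* closure of $\{v_i:\pi(i)|n=d|n,\ \varphi(v_i)>1\}$. This set is infinite because $z\notin X$. So we can choose distinct $i_n$ with $\pi(i_n)\to d$ and $\varphi(v_{i_n})>1$, contrary to the hypothesis.

Let $B$ be the closed unit ball of $X^{**}$. For $t=((b_k)_k,(d_j)_j)\in T$ and $k,n\in\omega$, define the weak\* compact set
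$$H_{k,n}(t)=2^{-k}B+\sum_{j<b_k}[-b_k,b_k]\cdot L_n(d_j).$$
Continuous maps between Hausdorff spaces commute with decreasing intersections of compact sets. Therefore
$$\bigcap_nH_{k,n}(t)=2^{-k}B+\sum_{j<b_k}[-b_k,b_k]\cdot L(d_j)\subseteq2^{-k}B+X .$$
As $X$ is norm closed in $X^{**}$, it follows that $\bigcap_{k,n}H_{k,n}(t)\subseteq X$.

Conversely, each $v\in X$ lies in the closed span of some sequence $(v_{i_j})_j$. Put $d_j=\pi(i_j)$, so that $v_{i_j}\in L(d_j)$. Choose $b_k$ so large that $v$ is within $2^{-k}$ of a sum $\sum_{j<b_k}c_jv_{i_j}$ with all $|c_j|\le b_k$. For the resulting $t$, we have $v\in H_{k,n}(t)$ for all $k,n$. Thus
$$X=\bigcup_{t\in T}\ \bigcap_{k,n}H_{k,n}(t). \tag{4}$$

It remains to relabel. The set $H_{k,n}(t)$ depends only on $k$, $n$, $b_k$ and the finite sequences $d_j|n$ for $j<b_k$. Hence it is a locally constant function of $t$, and only countably many such sets occur. List them as $Q_0,Q_1,\dots$, and list $\omega^2$ as $(k_m,n_m)_{m\in\omega}$. Define a continuous map $h:T\to\omega^\omega$ by
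$$h(t)(m)=\min\{l:Q_l=H_{k_m,n_m}(t)\}.$$
Put $W_s=Q_l$, where $l$ is the last entry of $s$. Then (4) reads $X=\bigcup_{a\in h(T)}\bigcap_{m\ge1}W_{a|m}$. ∎

*Proof of Theorem B(2).* Let $I=\Gamma^{<\omega}$. For $i=(\gamma_1,\dots,\gamma_r)\in I$, put $v_i=e_{\gamma_1}\cdots e_{\gamma_r}$, the empty product being $1$. These functions have norm at most $1$. By the Stone–Weierstrass theorem, their span is dense in $C(K)$.

Let $D=\omega\times M^\omega$, viewed as a subspace of $\omega^\omega$ by listing all its integer coordinates in one sequence. Fix $x_*\in M$. For $i$ as above, with $\gamma_j=(x_j,p_j)$, put
$$\pi(i)=\bigl(r,(x_1,\dots,x_r,x_*,x_*,\dots)\bigr)\in D.$$

Suppose that the tuples $i_n$ are distinct and $\pi(i_n)$ converges in $D$. After discarding finitely many, they all have the same length $r$. Their entries all lie in $E\times P$ for one compact set $E\subseteq M$, namely the union of $r$ convergent sequences and their limits.

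By Lemma 1, a given $S\in K$ meets $E\times P$ in a finite set. So only finitely many $i_n$ have all their entries in $S$, and $v_{i_n}(S)=0$ for all large $n$. Thus $v_{i_n}\to0$ pointwise on $K$. By the Riesz representation theorem and dominated convergence, $v_{i_n}\to0$ weakly.

Lemma 3 now applies, and $\omega^\omega\times D^\omega$ is homeomorphic to $\omega^\omega\times M^\omega$. ∎

This completes the proofs of Theorems B and A.

## 5. Further consequences

**Other classes.** Let $\mathcal C$ be any class of separable metrizable spaces that contains $\omega^\omega$ and is stable under closed subspaces, countable products and continuous images. By Theorem B, $C(K_M)$ is weakly $\mathcal C$-determined if and only if $M\in\mathcal C$.

**Arbitrarily high complexity.** Avilés also shows that the complexity of WCD spaces is not bounded by any single set $A\subseteq\omega^\omega$ [3, Theorems 16 and 17]. Here this follows by counting. The space $2^\omega\times A$ has at most $\mathfrak c$ closed subsets, while there are $2^{\mathfrak c}$ choices of $M$. So, given any family of at most $\mathfrak c$ sets $A$, some WCD space $C(K_M)$ is determined by none of them.

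**Adequate families suffice.** An adequate family is a hereditary family of subsets of a set $\Gamma$ that is closed in $\{0,1\}^\Gamma$. Avilés proved that a separable metrizable space carries a *cofinal* adequate family of closed sets exactly when it is coanalytic [3, Theorem 11]. Cofinal means that every infinite closed discrete set contains an infinite member of the family.

If we give $P=(2^\omega)^\omega$ its usual compact topology, then $\Gamma=M\times P$ is separable and metrizable. By Lemma 1, admissible sets meet compact sets in finite sets, so $K_M$ is an adequate family of closed subsets of $\Gamma$. Thus the coanalytic restriction comes from cofinality: without it, adequate families of closed sets yield WCD spaces of arbitrarily high complexity.
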